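# A Short Proof of the Dichotomy for Counting Compactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compaction from a graph $G$ to a graph $H$ is a homomorphism whose image covers all vertices and all non-loop edges of $H$. Focke, Goldberg and Živný determined, for each fixed $H$, the complexity of counting compactions from a loop-free input graph, with or without lists. We give a short proof of their theorem at full strength. It uses neither the Dyer–Greenhill dichotomy nor Lovász's theorem that homomorphism counts determine a graph. The only result that it assumes is the #P-hardness of counting independent sets in bipartite graphs. It also shows that the hard cases remain hard on bipartite inputs.

## 1 Introduction

A homomorphism from $G$ to $H$ assigns a vertex of $H$ to each vertex of $G$ so that adjacent vertices receive adjacent images. Fixing $H$ gives a decision problem, classified by Hell and Nešetřil [9], and a counting problem, classified by Dyer and Greenhill [7].

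Focke, Goldberg and Živný [8] classified the counting problem for compactions, which must cover every vertex and every non-loop edge of $H$. They allow loops in $H$ but not in the input $G$, and much of the work in their proof comes from this restriction.

This paper gives a simpler proof, based on two observations. First, an oracle for counting compactions to $H$ lets us count homomorphisms to $H$ with *any* set of non-loop edges deleted. Second, in every hard case, deleting all but at most three of these edges leaves a target that encodes independent sets.

### 1.1 Notation and Theorem Statements

Graphs are finite and undirected, with loops allowed but no parallel edges. A graph is *reflexive* if all of its vertices have loops and *irreflexive* if none do. Bipartite graphs are irreflexive. In a *clique*, any two distinct vertices are adjacent. An *irreflexive biclique* is a complete bipartite graph, and it is an *irreflexive star* if one side has exactly one vertex. The other side may be empty.

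A homomorphism *uses* a vertex or edge of $H$ if it maps some vertex or edge of $G$, respectively, onto it. It is *surjective* if it uses all vertices, and a *compaction* if it also uses all non-loop edges. We write $N(G\to H)$, $N^{\rm sur}(G\to H)$ and $N^{\rm comp}(G\to H)$ for the three counts. Given lists $\mathbf S=(S_v)_{v\in V(G)}$ with $S_v\subseteq V(H)$, we write $(G,\mathbf S)$ in place of $G$ to count only the maps that send each $v$ into $S_v$.

Each fixed graph $H$ defines the following problems.

| Name | Input | Output |
|---|---|---|
| #Hom($H$) | Irreflexive $G$ | $N(G\to H)$ |
| #Comp($H$) | Irreflexive $G$ | $N^{\rm comp}(G\to H)$ |
| #LComp($H$) | Irreflexive $G$, lists $\mathbf S$ | $N^{\rm comp}((G,\mathbf S)\to H)$ |
| #SHom($H$) | Irreflexive $G$ | $N^{\rm sur}(G\to H)$ |
| #LSHom($H$) | Irreflexive $G$, lists $\mathbf S$ | $N^{\rm sur}((G,\mathbf S)\to H)$ |

Our goal is the main theorem of [8], which is Theorem 2 there. The clause about bipartite inputs is an addition.

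**Theorem 1.** *The problems #Comp($H$) and #LComp($H$) belong to FP when each component of $H$ is an irreflexive star or a reflexive clique on at most two vertices. For every other graph $H$, both are #P-complete, even on bipartite inputs.*

The same method gives the companion result [8, Theorem 3], for which we do use the Dyer–Greenhill dichotomy.

**Theorem 2.** *The problems #SHom($H$) and #LSHom($H$) belong to FP when each component of $H$ is a reflexive clique or an irreflexive biclique. For every other graph $H$, both are #P-complete.*

### 1.2 Reductions

The symbol $\le$ denotes polynomial-time Turing reducibility, which is the notion of reduction in [8]. A superscript "bip" restricts a problem to bipartite inputs. Let $i(B)$ be the number of independent sets of a graph $B$, and let #BIS be the problem of computing $i(B)$ for bipartite $B$. The proof of Theorem 1 assumes only the following result.

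**Theorem 3 (Provan and Ball [13]).** *#BIS is #P-complete.*

### 1.3 Related Work

The proof in [8] has two branches, both resting on the Dyer–Greenhill dichotomy. One reduces #Hom($H$) to #Comp($H$) by interpolating with isolated vertices and edges. The other expands the compaction count as a linear combination of homomorphism counts and extracts the term in which one edge is deleted. This takes a rooted version of Lovász's theorem [12], a gadget separating many rooted graphs at once, a further interpolation, and separate reductions for disconnected $H$.

Dell [5] and Chen [2], building on Curticapean, Dell and Marx [4], extract terms more directly by taking disjoint unions with fixed graphs. We borrow this idea. Their arguments use Lovász's theory and allow loops in the input, so they give a weaker hardness statement. Chen, Curticapean and Dell [3] later reproved the Dyer–Greenhill dichotomy, extended it to linear combinations, and obtained exponential-time lower bounds for the problems of [8]. (Our account of [3] rests on its abstract and the summary in [10], not on its full text.)

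Several of our ingredients are known.

- Expansions such as (3) below appear in [2, 5, 8].
- Lemma 6 is the textbook proof of Dedekind's lemma on the independence of characters, read as an algorithm. Bressan, Lanzinger and Roth [1, Theorem 36] use Dedekind's lemma in this way.
- The four targets in Lemma 9 are classical hard cases [7]. For their connections with #BIS, see Linial [11] for the triangle, and Dyer, Goldberg, Greenhill and Jerrum [6] for the two paths.

Our contribution is Lemma 7 and its combination with Lemma 8. We merge terms of the expansion when they are *equal as functions*, so we never need to distinguish non-isomorphic graphs. Evaluating at a vertex and at an edge shows that the desired term survives the merging. This replaces Lovász's theorem. It works for any number of deleted edges, so four small targets replace the Dyer–Greenhill dichotomy.

## 2 Preliminaries

Let $K_1$ and $K_2$ be the irreflexive cliques on one and two vertices, and let $\oplus$ denote disjoint union. For all graphs $G$, $F$ and $J$,
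$$N(G\oplus F\to J)=N(G\to J)\,N(F\to J). \tag{1}$$
If $G$ is connected and non-empty, then its image lies in one component of $J$, so
$$N(G\to J)=\sum_{C\text{ a component of }J}N(G\to C). \tag{2}$$
Both identities also hold with lists. List entries outside the target graph are ignored.

Let $E^0(H)$ be the set of non-loop edges of $H$. For $X\subseteq V(H)\cup E^0(H)$, form $H-X$ by deleting the elements of $X$, together with all edges and loops at deleted vertices. The homomorphisms to $H$ that use no element of $X$ are exactly the homomorphisms to $H-X$. Inclusion–exclusion therefore gives
$$N^{\rm comp}(G\to H)=\sum_{X\subseteq V(H)\cup E^0(H)}(-1)^{|X|}\,N(G\to H-X), \tag{3}$$
and the same identity with $(G,\mathbf S)$ in place of $G$.

## 3 Counting Compactions

We give the algorithms in Section 3.1. The reductions and the proof of Theorem 1 follow in Section 3.2.

### 3.1 Tractability Results

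The first lemma is standard (see [8, Theorem 1]).

**Lemma 4.** *Fix a graph $J$ whose components are reflexive cliques or irreflexive bicliques. Then $N((G,\mathbf S)\to J)$ can be computed in polynomial time.*

*Proof.* By (1) and (2), we may assume that $G$ and $J$ are connected and non-empty. If $J$ is a reflexive clique, the count is $\prod_v|S_v\cap V(J)|$. If $J$ is an irreflexive biclique with sides $U$ and $W$, the count is zero unless $G$ is bipartite. For bipartite $G$ with sides $L$ and $R$, it is
$$\prod_{v\in L}|S_v\cap U|\prod_{v\in R}|S_v\cap W|+\prod_{v\in L}|S_v\cap W|\prod_{v\in R}|S_v\cap U|.\qquad\square$$

**Lemma 5.** *If each component of $H$ is an irreflexive star or a reflexive clique on at most two vertices, then #Comp($H$) and #LComp($H$) belong to FP.*

*Proof.* Deleting vertices and non-loop edges preserves the hypothesis. So Lemma 4 computes each of the constantly many terms of (3), with or without lists. $\square$

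### 3.2 Hardness Results

We will find a set $D$ of non-loop edges for which
$$\#\mathrm{BIS}\ \le\ \#\mathrm{Hom}^{\rm bip}(H-D)\ \le\ \#\mathrm{Comp}^{\rm bip}(H). \tag{4}$$
Lemmas 6 and 7 give the second reduction for every $D$. Lemma 8 chooses $D$, and Lemma 9 gives the first reduction.

**Lemma 6.** *Let $\mathcal G$ be a class of graphs closed under disjoint union. Fix pairwise distinct functions $g_1,\dots,g_k\colon\mathcal G\to\mathbb Z$ such that $g_j(G\oplus F)=g_j(G)g_j(F)$ for all $j$ and all $G,F\in\mathcal G$. Fix integers $c_1,\dots,c_k$ with $c_1\ne0$. Then computing $g_1$ reduces to computing $g=\sum_j c_jg_j$.*

*Proof.* We use induction on $k$. If $k=1$, divide by $c_1$. Otherwise, fix $F\in\mathcal G$ with $g_1(F)\neq g_k(F)$. The graph $F$ and the number $g_k(F)$ do not depend on the input $G$, so two oracle calls compute
$$g(G\oplus F)-g_k(F)\,g(G)=\sum_{j=1}^{k-1}c_j\bigl(g_j(F)-g_k(F)\bigr)\,g_j(G).$$
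The coefficient of $g_1$ on the right is non-zero, so the induction hypothesis applies. $\square$

**Lemma 7.** *For every graph $H$ and every $D\subseteq E^0(H)$, we have $\#\mathrm{Hom}^{\rm bip}(H-D)\le\#\mathrm{Comp}^{\rm bip}(H)$.*

*Proof.* Regard $f_X(G)=N(G\to H-X)$ as a function on bipartite graphs. Merging equal functions in (3) expresses the compaction count as an integer combination of pairwise distinct functions, each multiplicative by (1). The coefficient of $f_D$ is
$$\sum_{X\,:\,f_X=f_D}(-1)^{|X|}.$$
By Lemma 6, it suffices to show that this is non-zero.

Suppose that $f_X=f_D$. Then $H-X$ has $f_X(K_1)=f_D(K_1)=|V(H)|$ vertices, so $X$ contains no vertex. Hence $H-X$ and $H-D$ are both obtained by deleting only non-loop edges. Each such edge accounts for two homomorphisms from $K_2$, so
$$N(K_2\to H)-2|X|=f_X(K_2)=f_D(K_2)=N(K_2\to H)-2|D|.$$
Thus $|X|=|D|$. All terms of the coefficient therefore have the same sign, and $X=D$ supplies at least one term. $\square$

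We need the following four graphs:

- $T_1$ is an edge with a loop at exactly one end.
- $T_2$ is the reflexive path with vertices $1,2,3$, in this order.
- $T_3$ is the irreflexive triangle with vertices $1,2,3$.
- $T_4$ is the irreflexive path with vertices $1,2,3,4$, in this order.

**Lemma 8.** *Suppose that a component $C$ of $H$ is neither an irreflexive star nor a reflexive clique on at most two vertices. Then, for some $D\subseteq E^0(H)$, the graph $H-D$ consists of a copy of one of $T_1,\dots,T_4$ and zero or more one-vertex components.*

*Proof.* We name the non-loop edges to keep, and let $D$ contain all other non-loop edges of $H$.

If $C$ has both looped and unlooped vertices, then some edge joins one of each kind. Keeping it gives $T_1$.

Otherwise $C$ is reflexive or irreflexive, and the hypothesis forces it to have at least three vertices. So some vertex $x$ has at least two neighbours other than itself. If $C$ is reflexive, keeping the edges from $x$ to two such neighbours gives $T_2$.

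If $C$ is irreflexive, then some neighbour $y$ of $x$ has a neighbour $z\ne x$, since otherwise $C$ would be a star with centre $x$. Choose a neighbour $w\neq y$ of $x$, and keep $wx$, $xy$ and $yz$. This gives $T_3$ if $w=z$, and $T_4$ if $w\ne z$. $\square$

**Lemma 9.** *Let $J$ consist of a graph $T\in\{T_1,\dots,T_4\}$ and zero or more one-vertex components. Then $\#\mathrm{BIS}\le\#\mathrm{Hom}^{\rm bip}(J)$.*

*Proof.* Let $\ell$ be the number of looped one-vertex components of $J$. If $G$ is connected, bipartite and has an edge, then (2) gives $N(G\to T)=N(G\to J)-\ell$. So the oracle provides $N(G\to T)$ for all such $G$.

Let $B$ be an input to #BIS. Since $i$ is multiplicative over components and $i(K_1)=2$, we may assume that $B$ is connected and has an edge. Call its sides $L$ and $R$. Form $B'$ by adding a vertex $u$ adjacent to all of $L$ and a vertex $v$ adjacent to all of $R$. Form $B''$ from $B'$ by adding the edge $uv$. Both graphs are connected and bipartite, with sides $L\cup\{v\}$ and $R\cup\{u\}$.

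All four cases use the same observation. Let $P,Q\subseteq V(T)$ have two elements each, and suppose that exactly one pair $(p,q)\in P\times Q$ is non-adjacent. Then exactly $i(B)$ homomorphisms from $B$ to $T$ send $L$ into $P$ and $R$ into $Q$. Indeed, the maps $h$ with $h(L)\subseteq P$ and $h(R)\subseteq Q$ correspond bijectively to subsets of $V(B)$ via
$$h\mapsto\{x\in L:h(x)=p\}\cup\{y\in R:h(y)=q\},$$
and $h$ is a homomorphism exactly when this subset is independent.

**Case 1: $T=T_1$.** Taking $P=Q=V(T_1)$ gives
$$N(B\to T_1)=i(B).$$

**Case 2: $T=T_2$.** A homomorphism from $B'$ fails to be one from $B''$ exactly when it sends $(u,v)$ to $(1,3)$ or $(3,1)$. The first choice allows $P=\{1,2\}$ on $L$ and $Q=\{2,3\}$ on $R$, and only the pair $(1,3)$ is non-adjacent. The second choice is symmetric. Hence
$$N(B'\to T_2)-N(B''\to T_2)=2\,i(B).$$

**Case 3: $T=T_3$.** A homomorphism from $B''$ has six symmetric choices for the image of $(u,v)$. The choice $(1,2)$ allows $P=\{2,3\}$ and $Q=\{1,3\}$, and only the pair $(3,3)$ is non-adjacent. Hence
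$$N(B''\to T_3)=6\,i(B).$$

**Case 4: $T=T_4$.** As $B$ is connected, a homomorphism sends $L$ into $\{1,3\}$ and $R$ into $\{2,4\}$, or the reverse. Between these sets, only $1$ and $4$ are non-adjacent. Hence
$$N(B\to T_4)=2\,i(B).$$

In each case, at most two oracle calls determine $i(B)$. $\square$

We can now prove the dichotomy.

**Theorem 1 (restated).** *The problems #Comp($H$) and #LComp($H$) belong to FP when each component of $H$ is an irreflexive star or a reflexive clique on at most two vertices. For every other graph $H$, both are #P-complete, even on bipartite inputs.*

*Proof.* Both problems are in #P, since we can check in polynomial time whether a map is a compaction and respects the lists. Lemma 5 covers the tractable cases. For any other $H$, take $D$ from Lemma 8. Lemmas 9 and 7 give (4), so $\#\mathrm{Comp}^{\rm bip}(H)$ is #P-hard by Theorem 3. This problem is a restriction of #Comp($H$). Setting every list equal to $V(H)$ transfers the hardness to #LComp($H$), again on bipartite inputs. $\square$

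## 4 Counting Surjective Homomorphisms

This section is not needed for Theorem 1. It uses the following result.

**Theorem 10 (Dyer and Greenhill [7]).** *If some component of $H$ is neither a reflexive clique nor an irreflexive biclique, then #Hom($H$) is #P-complete.*

*Proof of Theorem 2.* Both problems are in #P, as before. Inclusion–exclusion over vertices gives
$$N^{\rm sur}(G\to H)=\sum_{X\subseteq V(H)}(-1)^{|X|}\,N(G\to H-X),$$
with or without lists. If all components of $H$ are reflexive cliques or irreflexive bicliques, the same holds for each $H-X$, and Lemma 4 computes the sum.

For hardness, regard the counts $N(G\to H-X)$ as functions on irreflexive graphs and merge equal ones. Only $X=\emptyset$ gives the value $|V(H)|$ at $K_1$, so $N(G\to H)$ has coefficient $1$. Lemma 6 gives $\#\mathrm{Hom}(H)\le\#\mathrm{SHom}(H)$, and full lists give $\#\mathrm{SHom}(H)\le\#\mathrm{LSHom}(H)$. Now apply Theorem 10. $\square$
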